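\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz}
\usepackage{float}
\usetikzlibrary{arrows.meta}
\usepackage{hyperref}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{On Shearer Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every $1<s\le2$, a Banach space of Rademacher type $s$ satisfies both the type inequality and Enflo's inequality for arbitrarily overlapping blocks of variables, with dimension-free constants. We call the second property Shearer type. More generally, Enflo type $s$ and Shearer type $s$ coincide in every metric space with convex midpoints. Consequently, every coarsely universal metric space with convex midpoints contains the Hamming cubes almost isometrically.
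\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\varepsilon$ and $\eta$ are independent uniformly distributed points of the Hamming cube $\Omega_n=\{-1,1\}^n$, and $[n]=\{1,\ldots,n\}$. The point $\varepsilon^{(j)}$ is $\varepsilon$ with its $j$-th sign flipped. For $A\subseteq[n]$, the point $(\varepsilon_{A^c},\eta_A)$ is $\varepsilon$ with the block $A$ resampled. Sets $A_1,\ldots,A_N\subseteq[n]$, not necessarily distinct, with weights $\alpha_1,\ldots,\alpha_N>0$ form a \emph{fractional packing} if
$$
\sum_{i:\,j\in A_i}\alpha_i\le1\qquad\text{for every }j\in[n].
$$
They form a \emph{fractional cover} if all these sums are at least $1$.

For real-valued functions, Shearer's entropy inequality \cite{CGFS} has two counterparts for the variance. If $(A_i,\alpha_i)$ is a fractional packing, and $f_i$ has mean zero and depends only on the coordinates in $A_i$, then
\begin{equation}\label{eq:packing}
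\Big\|\sum_{i=1}^N\alpha_if_i\Big\|_{L^2(\Omega_n)}^2
\le
\sum_{i=1}^N\alpha_i\|f_i\|_{L^2(\Omega_n)}^2.
\end{equation}
This is the variance drop lemma, which underlies the monotonicity of entropy in the central limit theorem \cite{ABBN,MadimanBarron}. If $(A_i,\alpha_i)$ is a fractional cover, then every $f:\Omega_n\to\mathbb R$ satisfies
\begin{equation}\label{eq:cover}
\mathbb E|f(\varepsilon)-f(\eta)|^2
\le
\sum_{i=1}^N\alpha_i\,\mathbb E|f(\varepsilon)-f(\varepsilon_{A_i^c},\eta_{A_i})|^2.
\end{equation}
This is the Poincar\'e inequality for an arbitrary block dynamics on the cube; see \cite{CaputoParisi} for its entropic form.

When the blocks are single points, \eqref{eq:packing} and \eqref{eq:cover} are the models for linear and nonlinear type. Let $1\le s\le2$. A Banach space $X$ has Rademacher type $s$ if
$$
\mathbb E\Big\|\sum_{j=1}^n\varepsilon_jx_j\Big\|_X^s\le T^s\sum_{j=1}^n\|x_j\|_X^s
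$$
for some $T<\infty$, all $n$, and all $x_1,\ldots,x_n\in X$. A metric space $(M,d)$ has Enflo type $s$ \cite{Enflo} if
$$
\mathbb E\,d(f(\varepsilon),f(-\varepsilon))^s\le T^s\sum_{j=1}^n\mathbb E\,d(f(\varepsilon),f(\varepsilon^{(j)}))^s
$$
for some $T<\infty$, all $n$, and all $f:\Omega_n\to M$. We write $T_s^R(X)$ and $T_s^E(M)$ for the best constants.

Ivanisvili, van Handel, and Volberg \cite{IVV} showed that the two notions agree for Banach spaces, and Areshidze \cite{AreshidzeEnflo} found a second proof. This raises the question of which stronger forms of the Poincar\'e inequality still follow from type alone. Cordero-Erausquin and Eskenazis \cite{CE} and Areshidze \cite{AreshidzeTalagrand} studied it for Talagrand's logarithmic improvement. Here we answer it for \eqref{eq:packing} and \eqref{eq:cover}.

We say that $M$ has \emph{Shearer type} $s$ with constant $S<\infty$ if for every $n$, every fractional cover $(A_i,\alpha_i)$ of $[n]$, and every $f:\Omega_n\to M$,
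\begin{equation}\label{eq:shearer}
\mathbb E\,d(f(\varepsilon),f(\eta))^s
\le
S^s\sum_{i=1}^N\alpha_i\,\mathbb E\,d\big(f(\varepsilon),f(\varepsilon_{A_i^c},\eta_{A_i})\big)^s.
\end{equation}
Shearer type $s$ implies Enflo type $s$. To see this, take the cover by singletons and use
$$
d(f(\varepsilon),f(-\varepsilon))\le d(f(\varepsilon),f(\eta))+d(f(\eta),f(-\varepsilon)).
$$

For disjoint blocks, the vector-valued forms of \eqref{eq:packing} and \eqref{eq:cover} reduce to Rademacher type and Enflo type by symmetrization. The difficulty lies in the overlaps. The scalar proofs use orthogonality twice, once as an upper estimate and once as a lower estimate. By Kwapie\'n's theorem \cite{Kwapien}, both estimates are available only in spaces isomorphic to a Hilbert space. Nor can one split a packing into a few disjoint subfamilies, as in \cite{Janson}, since the blocks may intersect pairwise. For general metric spaces, Enflo type does not imply Shearer type at all (Remark~\ref{rem:sharp}).

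Our first result is the extension of \eqref{eq:packing}. We write $s'=s/(s-1)$.

\begin{theorem}\label{thm:packing}
Let $1<s\le2$ and $s\le p<\infty$, and suppose that the Banach space $X$ has Rademacher type $s$. Let $(A_i,\alpha_i)$ be a fractional packing of $[n]$, and let $f_i:\Omega_n\to X$ have mean zero and depend only on the coordinates in $A_i$. Then
$$
\Big\|\sum_{i=1}^N\alpha_if_i\Big\|_{L^p(\Omega_n,X)}
\le
6s'\sqrt{\frac{p-1}{s-1}}\;T_s^R(X)
\Big(\sum_{i=1}^N\alpha_i\|f_i\|_{L^p(\Omega_n,X)}^s\Big)^{1/s}.
$$
\end{theorem}

The choice $f_i(\varepsilon)=\varepsilon_ix_i$ shows that type $s$ is necessary. The proof uses only the independence of the coordinates, so it applies to any product probability space.

For example, suppose that every coordinate belongs to at most $k$ of the sets $A_i$, that $\|f_i\|_X\le1$ pointwise, and that $X$ has type $2$. Then
$$
\Big\|\sum_{i=1}^Nf_i\Big\|_{L^p(\Omega_n,X)}\le12\,T_2^R(X)\sqrt{(p-1)kN},\qquad p\ge2,
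$$
whatever the sizes of the sets. This is a vector-valued form of the subgaussian bound for read-$k$ families of Gavinsky, Lovett, Saks, and Srinivasan \cite{GLSS}.

The extension of \eqref{eq:cover} needs no linear structure. We say that $M$ has \emph{convex midpoints} if there is a map $b:M\times M\to M$ such that, for all $x,y,x',y'\in M$,
$$
b(x,x)=x,\qquad d\big(b(x,y),b(x',y')\big)\le\frac{d(x,x')+d(y,y')}2.
$$
This class contains all convex subsets of Banach spaces, all CAT(0) spaces, all Busemann spaces, and more generally all spaces with a conical bicombing \cite{DescombesLang}. No uniform convexity is assumed. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $1<s\le2$, let $M$ be a metric space with convex midpoints and Enflo type $s$, and put $\lambda=\max\{1,T_s^E(M)\}$. Then $M$ has Shearer type $s$ with constant
$$
S=8\lambda\big(3s'\log(32s'\lambda)\big)^{1/s}.
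$$
In particular, a Banach space has Shearer type $s$ if and only if it has Rademacher type $s$.
\end{theorem}

Shearer type has geometric consequences that Enflo type alone does not have. Let $F:(Y,d_Y)\to(M,d)$ satisfy
$$
\omega_-(d_Y(x,y))\le d(F(x),F(y))\le\omega_+(d_Y(x,y)),\qquad x,y\in Y,
$$
with $\omega_\pm:[0,\infty)\to[0,\infty)$ nondecreasing. Then $F$ is a \emph{coarse embedding} if $\omega_-(t)\to\infty$ as $t\to\infty$. It is a \emph{uniform embedding} if $\omega_-(t)>0$ for $t>0$ and $\omega_+(t)\to0$ as $t\to0$. The space $M$ is \emph{coarsely universal} if every separable metric space embeds coarsely into it. Enflo type is no obstruction to such embeddings, because $(Y,\sqrt{d_Y})$ has Enflo type $2$ for every $Y$.

Mendel and Naor \cite{MendelNaor} proved that a Banach space of nontrivial type is not coarsely universal; see also Lafforgue \cite{Lafforgue}. Eskenazis, Mendel, and Naor \cite{EMN} proved the same for CAT(0) spaces, which answered a question of Gromov. Both \cite{MendelNaor} and \cite{EMN} proceed through sharp metric cotype. The first obtains it from Pisier's $K$-convexity theorem, and the second from a martingale inequality that expresses uniform convexity. Theorem~\ref{thm:main} gives a common generalization of these two non-universality statements, and uses neither tool.

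\begin{theorem}\label{thm:coarse}
Let $M$ be a metric space with convex midpoints. Suppose that $c_0$ embeds coarsely into $M$, or that the unit ball of $c_0$ embeds uniformly into $M$. Then for every $n$, the cube $\Omega_n$ with the Hamming metric embeds into $M$ with bi-Lipschitz distortion arbitrarily close to $1$.
\end{theorem}

Convex midpoints also suffice for the logarithmic improvement. For $0<\delta<1$, let $\psi_{s,\delta}$ be a Young function equal to $t^s\log^{-\delta}(e+t)$ for large $t$, and let $\|\cdot\|_{\psi_{s,\delta}}$ be the associated Luxemburg norm on $\Omega_n$. Put $\mathfrak d_jf(\varepsilon)=\frac12d(f(\varepsilon),f(\varepsilon^{(j)}))$. Following \cite{CE}, the space $M$ has Talagrand type $(s,\psi_{s,\delta})$ if
$$
\mathbb E\,d(f(\varepsilon),f(\eta))^s\le\tau^s\sum_{j=1}^n\|\mathfrak d_jf\|_{\psi_{s,\delta}}^s
$$
for some $\tau<\infty$, all $n$, and all $f:\Omega_n\to M$. The next statement extends the main theorem of \cite{AreshidzeTalagrand} from Banach spaces to metric spaces.

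\begin{theorem}\label{thm:talagrand}
Let $1<s\le2$ and $0<\delta<1$. A metric space with convex midpoints has Talagrand type $(s,\psi_{s,\delta})$ if and only if it has Enflo type $s$.
\end{theorem}

Figure~\ref{fig:types} summarizes the implications.

\begin{figure}[H]
\centering
\begin{tikzpicture}[>=Stealth,font=\small,
  box/.style={draw,rounded corners,align=center,inner sep=5pt}]
\node[box] (T) at (0,0) {Talagrand type\\ $(s,\psi_{s,\delta})$};
\node[box] (E) at (4.8,0) {Enflo\\ type $s$};
\node[box] (S) at (9.2,0) {Shearer\\ type $s$};
\node[box] (R) at (4.8,-2.2) {Rademacher\\ type $s$};
\node[box] (C) at (9.2,-2.2) {not coarsely\\ universal};
\draw[<->] (T)--node[above]{Theorem~\ref{thm:talagrand}}(E);
\draw[<->] (E)--node[above]{Theorem~\ref{thm:main}}(S);
\draw[<->] (E)--node[left]{Banach spaces \cite{IVV}}(R);
\draw[->] (S)--node[right]{Lemma~\ref{lem:hypergraphs}}(C);
\end{tikzpicture}
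\caption{Notions of type for metric spaces with convex midpoints, where $1<s\le2$ and $0<\delta<1$.}
\label{fig:types}
\end{figure}

Our starting point is the use in \cite{AreshidzeTalagrand} of conditional expectations over a random set of coordinates. There the coordinates are selected independently, while here the law of the set is arbitrary. Suppose that it contains each coordinate with probability at most $\rho$. As in Maurey's empirical method \cite{PisierMaurey}, we draw $m$ independent copies. They are disjoint outside their overlap, so type applies after conditioning on the overlap. The overlap is again a random set, and it contains each coordinate with probability at most $m^2\rho^2$. For a suitable $m$ this is much smaller than $\rho$, and the step can be repeated with summable errors.

Section~2 contains the notation, the linear and metric estimates for overlapping sets, and the test spaces for Theorem~\ref{thm:coarse}. The four theorems are proved in Section~3.

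\section{Preliminaries}

We abbreviate the norms of $L^p(\Omega_n)$ and $L^p(\Omega_n,X)$ to $\|\cdot\|_p$. A function on $\Omega_n$ is \emph{$U$-measurable} if it depends only on the coordinates in $U\subseteq[n]$. For Banach-valued functions, $E_U$ is the conditional expectation given these coordinates. It is a contraction on $L^p(\Omega_n,X)$, and $E_UE_V=E_{U\cap V}$.

The symbols $\mathbb E$ and $\mathbb P$ refer to random signs. The symbols $\mathbf E$ and $\mathbf P$ refer to auxiliary random sets and functions, each of which takes finitely many values. The \emph{overlap} of a list of sets $V_1,\ldots,V_m\subseteq[n]$ is
$$
W=\bigcup_{l\ne l'}(V_l\cap V_{l'}).
$$
Thus $V_l\setminus W$ is disjoint from $V_{l'}$ whenever $l\ne l'$. Since $2^{-x}\le1-x/2$ on $[0,1]$, we have for $1<s\le 2$
\begin{equation}\label{eq:geometric}
\sum_{k=0}^\infty2^{-k/s'}\le2s'.
\end{equation}

We begin with the linear estimate.

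\begin{lemma}\label{lem:linear}
Let $1<s\le2$ and $s\le p<\infty$, let $X$ have Rademacher type $s$, and put $\kappa=\sqrt{(p-1)/(s-1)}\,T_s^R(X)$. Let $h_l:\Omega_n\to X$ be $V_l$-measurable for $1\le l\le m$, and let $W$ be the overlap of $V_1,\ldots,V_m$. Then
$$
\Big\|\sum_{l=1}^m(h_l-E_Wh_l)\Big\|_p\le2\kappa\Big(\sum_{l=1}^m\|h_l\|_p^s\Big)^{1/s}.
$$
\end{lemma}

\begin{proof}
Fix the coordinates in $W$. The functions $h_l$ then depend on disjoint sets of coordinates, so they are independent, with means $E_Wh_l$. Let $\theta_1,\ldots,\theta_m$ be independent uniform signs, independent of $\varepsilon$. Applying the symmetrization inequality conditionally and then averaging over the coordinates in $W$, we get
$$
\Big\|\sum_{l=1}^m(h_l-E_Wh_l)\Big\|_p
\le2\Big(\mathbb E_\varepsilon\mathbb E_\theta\Big\|\sum_{l=1}^m\theta_lh_l(\varepsilon)\Big\|_X^p\Big)^{1/p}.
$$
By Kahane's inequality in Borell's form \cite{Borell}, the $L^p$ norm of a Rademacher sum is at most $\sqrt{(p-1)/(s-1)}$ times its $L^s$ norm. Hence the right-hand side is at most
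$$
2\kappa\Big\|\Big(\sum_{l=1}^m\|h_l\|_X^s\Big)^{1/s}\Big\|_p
\le2\kappa\Big(\sum_{l=1}^m\|h_l\|_p^s\Big)^{1/s},
$$
where the last step is the triangle inequality in $L^{p/s}$.
\end{proof}

Now let $(M,d)$ be a metric space and fix $1\le s\le2$. For $f:\Omega_n\to M$ and $A,U\subseteq[n]$, define
$$
\Delta_f(A)=\Big(\mathbb E\,d\big(f(\varepsilon),f(\varepsilon_{A^c},\eta_A)\big)^s\Big)^{1/s}
$$
and
$$
e_f(U)=\inf\big\{\|d(f,g)\|_s:\ g:\Omega_n\to M\text{ is }U\text{-measurable}\big\}.
$$
In this notation, \eqref{eq:shearer} reads $\Delta_f([n])^s\le S^s\sum_i\alpha_i\Delta_f(A_i)^s$. The quantity $e_f(U)$ does not increase when $U$ grows, and $e_f(\varnothing)$ is the distance from $f$ to the constant functions. For all $f,g:\Omega_n\to M$,
\begin{equation}\label{eq:triangle}
e_f(U)\le\|d(f,g)\|_s+e_g(U).
\end{equation}

\begin{lemma}\label{lem:compare}
For every $U\subseteq[n]$,
$$
e_f(U)\le\Delta_f(U^c)\le2e_f(U).
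$$
Consequently, $\Delta_f(B)\le2\Delta_f(A)$ whenever $B\subseteq A$.
\end{lemma}

\begin{proof}
For each fixed $\eta$, the function $\varepsilon\mapsto f(\varepsilon_U,\eta_{U^c})$ is $U$-measurable. Choosing the best $\eta$ gives the first inequality. If $g$ is $U$-measurable, then it takes the same value at $\varepsilon$ and at $(\varepsilon_U,\eta_{U^c})$. Both points are uniformly distributed, so $\Delta_f(U^c)\le2\|d(f,g)\|_s$. Finally, if $B\subseteq A$, then
$$
\Delta_f(B)\le2e_f(B^c)\le2e_f(A^c)\le2\Delta_f(A).
$$
\end{proof}

The next lemma is the usual symmetrization of Enflo's inequality.

\begin{lemma}\label{lem:disjoint}
Suppose that $T_s^E(M)\le\lambda$. If $B_1,\ldots,B_m\subseteq[n]$ are pairwise disjoint, then
$$
\Delta_f(B_1\cup\cdots\cup B_m)^s\le\lambda^s\sum_{l=1}^m\Delta_f(B_l)^s.
$$
\end{lemma}

\begin{proof}
Let $B$ be the union of the sets $B_l$. For $\theta\in\Omega_m$, let $z(\theta)\in\Omega_n$ agree with $\eta$ on those $B_l$ for which $\theta_l=-1$, and with $\varepsilon$ elsewhere. For fixed $\varepsilon$ and $\eta$, Enflo's inequality gives
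$$
\mathbb E_\theta\,d\big(f(z(\theta)),f(z(-\theta))\big)^s
\le\lambda^s\sum_{l=1}^m\mathbb E_\theta\,d\big(f(z(\theta)),f(z(\theta^{(l)}))\big)^s.
$$
For each fixed $\theta$, the pair $(z(\theta),z(-\theta))$ has the law of $(\varepsilon,(\varepsilon_{B^c},\eta_B))$, and the pair $(z(\theta),z(\theta^{(l)}))$ has the law of $(\varepsilon,(\varepsilon_{B_l^c},\eta_{B_l}))$. Averaging over $\varepsilon$ and $\eta$ finishes the proof.
\end{proof}

Suppose that $M$ has convex midpoints. For $m$ a power of two, define the mean $b_m:M^m\to M$ by $b_1(x)=x$ and
$$
b_{2m}(x_1,\ldots,x_{2m})=b\big(b_m(x_1,\ldots,x_m),\,b_m(x_{m+1},\ldots,x_{2m})\big).
$$
By induction, $b_m(x,\ldots,x)=x$ and
\begin{equation}\label{eq:mean}
d\big(b_m(x_1,\ldots,x_m),b_m(y_1,\ldots,y_m)\big)\le\frac1m\sum_{l=1}^md(x_l,y_l).
\end{equation}
We use only these two properties. In particular, $b_m$ need not be symmetric. The following is the metric counterpart of Lemma~\ref{lem:linear}.

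\begin{lemma}\label{lem:overlap}
Let $1<s\le2$, and let $M$ have convex midpoints and $T_s^E(M)\le\lambda$. Let $m$ be a power of two, and let $W$ be the overlap of $V_1,\ldots,V_m\subseteq[n]$. Then every $f:\Omega_n\to M$ satisfies
$$
e_f(W)\le\frac1m\sum_{l=1}^me_f(V_l)+4\lambda m^{-1/s'}e_f(\varnothing).
$$
\end{lemma}

\begin{proof}
Fix $\gamma>0$. Choose $V_l$-measurable functions $g_l$ with $\|d(f,g_l)\|_s\le e_f(V_l)+\gamma$, and set
$$
G(\varepsilon)=b_m\big(g_1(\varepsilon),\ldots,g_m(\varepsilon)\big).
$$
Since $f=b_m(f,\ldots,f)$, inequality \eqref{eq:mean} gives
\begin{equation}\label{eq:close}
\|d(f,G)\|_s\le\frac1m\sum_{l=1}^me_f(V_l)+\gamma.
\end{equation}

Put $B_l=V_l\setminus W$. Resampling $B_l$ leaves $g_{l'}$ unchanged for every $l'\ne l$. Therefore \eqref{eq:mean}, Lemma~\ref{lem:compare}, and \eqref{eq:triangle} give
$$
\Delta_G(B_l)\le\frac1m\Delta_{g_l}(B_l)\le\frac2m\,e_{g_l}(\varnothing)
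\le\frac2m\big(e_f(\varnothing)+e_f(V_l)+\gamma\big)
\le\frac{4e_f(\varnothing)+2\gamma}m.
$$
The sets $B_l$ are pairwise disjoint, and $G$ depends only on the coordinates in $W\cup B_1\cup\cdots\cup B_m$. By Lemmas~\ref{lem:compare} and~\ref{lem:disjoint},
$$
e_G(W)\le\Delta_G(W^c)=\Delta_G(B_1\cup\cdots\cup B_m)
\le\lambda m^{1/s-1}\big(4e_f(\varnothing)+2\gamma\big).
$$
Combine this with \eqref{eq:triangle} and \eqref{eq:close}, and let $\gamma\to0$.
\end{proof}

The first term in Lemma~\ref{lem:overlap} has coefficient exactly $1$, so the lemma can be iterated indefinitely.

\begin{lemma}\label{lem:iteration}
Let $1<s\le2$ and $\lambda\ge1$, and let $M$ have convex midpoints and $T_s^E(M)\le\lambda$. Let $m_0$ be the least power of two with $m_0\ge(16s'\lambda)^{s'}$. If $U\subseteq[n]$ is any random set with $\mathbf P(j\in U)\le m_0^{-3}$ for all $j$, then every $f:\Omega_n\to M$ satisfies
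$$
e_f(\varnothing)\le2\,\mathbf E\,e_f(U).
$$
\end{lemma}

\begin{proof}
Put $m_k=2^km_0$, and note that $m_k\ge4$. Let $U_0=U$, and let $U_{k+1}$ be the overlap of $m_k$ independent copies of $U_k$. We claim that $\mathbf P(j\in U_k)\le m_k^{-3}$ for all $j$ and $k$. This holds for $k=0$. If it holds for $k$, then
$$
\mathbf P(j\in U_{k+1})\le\binom{m_k}2m_k^{-6}\le\frac1{2m_k^4}\le\frac1{(2m_k)^3},
$$
which proves the claim. In particular $\mathbf P(U_k\ne\varnothing)\le nm_k^{-3}\to0$, and so
$$
\lim_{k\to\infty}\mathbf E\,e_f(U_k)=e_f(\varnothing).
$$

Taking expectations in Lemma~\ref{lem:overlap}, we find
$$
\mathbf E\,e_f(U_{k+1})\le\mathbf E\,e_f(U_k)+4\lambda m_k^{-1/s'}e_f(\varnothing).
$$
We sum over $k$ and use \eqref{eq:geometric}. The result is
$$
e_f(\varnothing)\le\mathbf E\,e_f(U)+8s'\lambda m_0^{-1/s'}e_f(\varnothing)
\le\mathbf E\,e_f(U)+\frac12e_f(\varnothing).
$$
Since $e_f(\varnothing)$ is finite, the lemma follows.
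\end{proof}

We next describe the test spaces for Theorem~\ref{thm:coarse}. For $k\ge2$, let $\mathcal H_k$ be the set of all $k$-uniform hypergraphs on the vertex set $[2k]$, that is, of all families of $k$-element subsets of $[2k]$. Let $\varrho(G,H)$ be the least number of vertices whose deletion makes $G$ and $H$ equal. Equivalently, it is the least size of a vertex set that meets every edge of the symmetric difference $G\triangle H$. This is a metric. Its diameter is at most $k+1$, because any set of $k+1$ vertices meets every edge.

\begin{lemma}\label{lem:hypergraphs}
Let $1\le s\le2$, and let $M$ have Shearer type $s$ with constant $S$. Suppose that $f:\mathcal H_k\to M$ satisfies $d(f(G),f(H))\le L$ whenever $\varrho(G,H)\le1$. Then there are $G,H\in\mathcal H_k$ with
$$
\varrho(G,H)\ge k-1\qquad\text{and}\qquad d(f(G),f(H))\le4SL.
$$
\end{lemma}

\begin{proof}
Identify $\mathcal H_k$ with $\Omega_n$, where $n=\binom{2k}k$ and the coordinates are the possible edges. For $v\in[2k]$, let $A_v$ be the set of edges that contain $v$. Each edge lies in exactly $k$ of these $2k$ blocks, so the weights $\alpha_v=1/k$ form a fractional cover. Resampling $A_v$ moves a hypergraph by at most $1$ in the metric $\varrho$. Thus \eqref{eq:shearer} yields
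$$
\mathbb E\,d(f(\varepsilon),f(\eta))^s\le2S^sL^s.
$$

If $\varrho(\varepsilon,\eta)\le k-2$, then $\varepsilon$ and $\eta$ agree on all $\binom{k+2}2$ possible edges inside some set of $k+2$ vertices. There are at most $4^k$ such sets, so
\begin{equation}\label{eq:far}
\mathbb P\big(\varrho(\varepsilon,\eta)\le k-2\big)\le4^k\,2^{-(k+1)(k+2)/2}\le\frac12.
\end{equation}
Hence some pair with $\varrho(G,H)\ge k-1$ satisfies $d(f(G),f(H))^s\le4S^sL^s$.
\end{proof}

Finally, we record the known results that we need. The first is \cite[Corollary~2.8]{AreshidzeIvanisvili}. It rests on the theorem of Bourgain, Milman, and Wolfson \cite{BMW}, and as noted in \cite{AreshidzeIvanisvili} it also follows from a result of Li.

\begin{lemma}\label{lem:cubes}
If a metric space $M$ has Enflo type $s$ for no $s\in(1,2]$, then every Hamming cube embeds into $M$ with distortion arbitrarily close to $1$.
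\end{lemma}

For $0\le\rho\le1$ and $h:\Omega_n\to\mathbb R$, let $T_\rho h(\varepsilon)=\mathbb E_\xi h(\varepsilon\xi)$. Here $\xi$ has independent sign coordinates of mean $\rho$, and the product is coordinatewise. These operators preserve positivity, and $T_\rho T_{\rho'}=T_{\rho\rho'}$. Bonami's inequality \cite{Bonami} states that
\begin{equation}\label{eq:bonami}
\|T_\rho h\|_s\le\|h\|_{1+\rho^2(s-1)}.
\end{equation}
By \cite[Lemma~2.4]{AreshidzeTalagrand}, there is a constant $C$, depending only on $\psi_{s,\delta}$, such that
\begin{equation}\label{eq:orlicz}
\|h\|_r\le C(s-r)^{-\delta/s}\|h\|_{\psi_{s,\delta}},\qquad1\le r<s.
\end{equation}

\section{Proofs of the Main Results}

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
Let $\kappa$ be as in Lemma~\ref{lem:linear}, and put
$$
a=\sum_{i=1}^N\alpha_i,\qquad
\sigma=\Big(\frac1a\sum_{i=1}^N\alpha_i\|f_i\|_p^s\Big)^{1/s},\qquad
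\rho_k=\frac{2^{-k}}a.
$$
We construct random pairs $(U_k,g_k)$, where $U_k\subseteq[n]$ and $g_k:\Omega_n\to X$ is $U_k$-measurable with mean zero, such that
\begin{equation}\label{eq:induction}
\max_{j\in[n]}\mathbf P(j\in U_k)\le\rho_k,\qquad\mathbf E\|g_k\|_p^s\le\sigma^s.
\end{equation}
Let $(U_0,g_0)$ equal $(A_i,f_i)$ with probability $\alpha_i/a$. Then \eqref{eq:induction} holds for $k=0$, by the packing condition.

Suppose that $(U_k,g_k)$ has been constructed. Let $m=\lceil1/(2\rho_k)\rceil$, take independent copies $(V_1,h_1),\ldots,(V_m,h_m)$ of $(U_k,g_k)$, and let $W$ be the overlap of $V_1,\ldots,V_m$. Define
$$
U_{k+1}=V_1\cap W,\qquad g_{k+1}=E_Wh_1=E_{U_{k+1}}h_1.
$$
The function $g_{k+1}$ is $U_{k+1}$-measurable, has mean zero, and satisfies $\|g_{k+1}\|_p\le\|h_1\|_p$. Moreover,
$$
\mathbf P(j\in U_{k+1})\le\sum_{l=2}^m\mathbf P(j\in V_1\cap V_l)\le(m-1)\rho_k^2\le\rho_{k+1}.
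$$
So \eqref{eq:induction} holds for $k+1$.

The overlap is a symmetric function of the copies, so each $E_Wh_l$ has the same law as $g_{k+1}$. We therefore have the following identity between functions on $\Omega_n$:
$$
\mathbf Eg_k-\mathbf Eg_{k+1}=\mathbf E\Big[\frac1m\sum_{l=1}^m(h_l-E_Wh_l)\Big].
$$
Lemma~\ref{lem:linear}, Jensen's inequality, and \eqref{eq:induction} now give
$$
\|\mathbf Eg_k-\mathbf Eg_{k+1}\|_p
\le\frac{2\kappa}m\,\mathbf E\Big(\sum_{l=1}^m\|h_l\|_p^s\Big)^{1/s}
\le2\kappa m^{-1/s'}\sigma
\le2\kappa(2\rho_k)^{1/s'}\sigma.
$$

If $U_k=\varnothing$, then $g_k$ is a constant with mean zero, so $g_k=0$. By H\"older's inequality,
$$
\|\mathbf Eg_k\|_p\le\mathbf P(U_k\ne\varnothing)^{1/s'}\sigma\le(n\rho_k)^{1/s'}\sigma\longrightarrow0.
$$
Summing over $k$, and using \eqref{eq:geometric} and $2^{1/s'}\le\sqrt2$, we obtain
$$
\|\mathbf Eg_0\|_p\le4\sqrt2\,s'\kappa\,a^{-1/s'}\sigma\le6s'\kappa\,a^{-1/s'}\sigma.
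$$
Since $\sum_i\alpha_if_i=a\,\mathbf Eg_0$, multiplying by $a$ gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a fractional cover $(A_i,\alpha_i)$ and a function $f:\Omega_n\to M$. Let $m_0$ be as in Lemma~\ref{lem:iteration}, and put $t=3\log m_0$. Since $m_0\le2(16s'\lambda)^{s'}\le(32s'\lambda)^{s'}$, we have
$$
t\le3s'\log(32s'\lambda).
$$
Form a random set $I\subseteq[N]$ by including each index $i$ independently with probability $1-e^{-t\alpha_i}$. Let
$$
U=[n]\setminus\bigcup_{i\in I}A_i
$$
be the set of coordinates that are left uncovered. For every $j\in[n]$,
$$
\mathbf P(j\in U)=\exp\Big(-t\sum_{i:\,j\in A_i}\alpha_i\Big)\le e^{-t}=m_0^{-3}.
$$
Lemmas~\ref{lem:compare} and~\ref{lem:iteration} therefore give
\begin{equation}\label{eq:lower}
\Delta_f([n])\le2e_f(\varnothing)\le4\,\mathbf E\,e_f(U).
\end{equation}

For $i\in I$, let $B_i$ be the set of points of $A_i$ that lie in no $A_l$ with $l\in I$ and $l<i$. These sets are pairwise disjoint, and their union is $U^c$. By Lemmas~\ref{lem:compare} and~\ref{lem:disjoint},
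$$
e_f(U)^s\le\Delta_f(U^c)^s\le\lambda^s\sum_{i\in I}\Delta_f(B_i)^s\le(2\lambda)^s\sum_{i\in I}\Delta_f(A_i)^s.
$$
Since $\mathbf P(i\in I)\le t\alpha_i$, Jensen's inequality yields
\begin{equation}\label{eq:upper}
\mathbf E\,e_f(U)\le2\lambda t^{1/s}\Big(\sum_{i=1}^N\alpha_i\Delta_f(A_i)^s\Big)^{1/s}.
\end{equation}
Together, \eqref{eq:lower} and \eqref{eq:upper} prove \eqref{eq:shearer} with constant $8\lambda t^{1/s}$.

A Banach space has convex midpoints, with $b(x,y)=(x+y)/2$. By \cite{IVV}, it has Enflo type $s$ exactly when it has Rademacher type $s$. Since Shearer type $s$ implies Enflo type $s$, the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coarse}]
Suppose that the conclusion fails. By Lemma~\ref{lem:cubes}, the space $M$ has Enflo type $s$ for some $1<s\le2$. By Theorem~\ref{thm:main}, it has Shearer type $s$ with some constant $S$.

The map $J_k(G)=(\varrho(G,H))_{H\in\mathcal H_k}$, extended by zeros, embeds $\mathcal H_k$ isometrically into the ball of radius $k+1$ in $c_0$. If $F:c_0\to M$ is a coarse embedding, then Lemma~\ref{lem:hypergraphs} applied to $F\circ J_k$ gives
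$$
\omega_-(k-1)\le4S\,\omega_+(1)\qquad\text{for all }k\ge2.
$$
This contradicts $\omega_-(t)\to\infty$. If $F$ is a uniform embedding of the unit ball of $c_0$, we apply the lemma to $G\mapsto F(J_k(G)/(k+1))$ and get
$$
0<\omega_-\Big(\frac13\Big)\le\omega_-\Big(\frac{k-1}{k+1}\Big)\le4S\,\omega_+\Big(\frac1{k+1}\Big)\qquad\text{for all }k\ge2.
$$
The right-hand side tends to zero, which is again a contradiction.
\end{proof}

For the last theorem we follow the scheme of \cite{AreshidzeTalagrand}, with the linear noise operator replaced by iterated midpoints.

\begin{proof}[Proof of Theorem~\ref{thm:talagrand}]
The norm $\|\cdot\|_{\psi_{s,\delta}}$ is bounded by a constant multiple of $\|\cdot\|_s$, independently of $n$. So Talagrand type implies Enflo type. For the converse, let $\lambda=\max\{1,T_s^E(M)\}$, and for $g:\Omega_n\to M$ write
$$
\mathcal D(g)=\Big(\sum_{j=1}^n\|\mathfrak d_jg\|_s^s\Big)^{1/s}.
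$$

Let $k\ge1$, and let $\xi\in\Omega_n$ have independent coordinates, each equal to $-1$ with probability $2^{-k}$. Put $m=2^{kn}$. There is a list $\xi^1,\ldots,\xi^m\in\Omega_n$ whose empirical distribution is exactly the law of $\xi$. Define
$$
N_kg(\varepsilon)=b_m\big(g(\varepsilon\xi^1),\ldots,g(\varepsilon\xi^m)\big).
$$
By \eqref{eq:mean}, we have the pointwise bound
\begin{equation}\label{eq:smooth}
\mathfrak d_j(N_kg)\le T_{1-2^{1-k}}\,\mathfrak d_jg.
\end{equation}
For fixed $\xi$, Enflo's inequality in the coordinates where $\xi_j=-1$ gives
$$
\mathbb E_\varepsilon\,d(g(\varepsilon),g(\varepsilon\xi))^s\le(2\lambda)^s\sum_{j:\,\xi_j=-1}\|\mathfrak d_jg\|_s^s.
$$
Also $d(g(\varepsilon),N_kg(\varepsilon))\le\mathbb E_\xi\,d(g(\varepsilon),g(\varepsilon\xi))$ by \eqref{eq:mean}. Hence, by Jensen's inequality,
\begin{equation}\label{eq:move}
\|d(g,N_kg)\|_s\le2\lambda\,2^{-k/s}\,\mathcal D(g).
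\end{equation}

Now fix $f:\Omega_n\to M$ and an integer $K\ge1$, and put $\Sigma=(\sum_j\|\mathfrak d_jf\|_{\psi_{s,\delta}}^s)^{1/s}$. Set $f_K=f$ and $f_{k-1}=N_kf_k$ for $k=K,\ldots,1$. Let $0\le k<K$. Iterating \eqref{eq:smooth}, we get $\mathfrak d_jf_k\le T_\rho\,\mathfrak d_jf$ for some $0\le\rho\le1-2^{-k}$. By \eqref{eq:bonami},
$$
\|\mathfrak d_jf_k\|_s\le\|\mathfrak d_jf\|_{r_k},\qquad r_k=s-(s-1)2^{-k}.
$$
It follows from \eqref{eq:orlicz} that
$$
\mathcal D(f_k)\le C(s-1)^{-\delta/s}\,2^{k\delta/s}\,\Sigma,\qquad0\le k<K.
$$

Lemmas~\ref{lem:compare} and~\ref{lem:disjoint} give $e_{f_0}(\varnothing)\le\Delta_{f_0}([n])\le2\lambda\mathcal D(f_0)$. Using \eqref{eq:triangle} and \eqref{eq:move}, we conclude that
$$
\begin{aligned}
e_f(\varnothing)
&\le2\lambda\sum_{k=0}^K2^{-k/s}\mathcal D(f_k)\\
&\le2\lambda C(s-1)^{-\delta/s}\,\Sigma\sum_{k=0}^\infty2^{-k(1-\delta)/s}+2\lambda\,2^{-K/s}\mathcal D(f).
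\end{aligned}
$$
The series converges because $\delta<1$. Letting $K\to\infty$ and using $\Delta_f([n])\le2e_f(\varnothing)$ completes the proof.
\end{proof}

\begin{remark}\label{rem:sharp}
Convex midpoints cannot be omitted from Theorem~\ref{thm:main}. The space $(c_0,\|\cdot\|_\infty^{1/s})$ has Enflo type $s$ with constant $1$, by the triangle inequality. For the map $J_k$ and the cover in Lemma~\ref{lem:hypergraphs}, the left-hand side of \eqref{eq:shearer} is at least $(k-1)/2$ by \eqref{eq:far}, while the sum on the right is at most $2$. Since $n\le4^k$, the best constant on $\Omega_n$ grows at least like $(\log n)^{1/s}$.

This is the exact order of the loss under Enflo type alone. Indeed, \eqref{eq:upper} does not use midpoints. For $t=\log(2n)$, the set $U$ is empty with probability at least $1/2$, so \eqref{eq:lower} holds as well.
\end{remark}

\begin{remark}
The condition $s>1$ in Theorem~\ref{thm:main} is also necessary, even for Banach spaces of finite cotype. Cheng and Liu \cite{ChengLiu} constructed a coarsely universal Banach space of finite cotype, and by Lemma~\ref{lem:hypergraphs} it does not have Shearer type $1$. In contrast, Pisier's inequality holds with a dimension-free constant in every space of finite cotype \cite{IVV}.

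We do not know whether the logarithmic factor in the constant of Theorem~\ref{thm:main} is needed. The endpoint $\delta=1$ of Theorem~\ref{thm:talagrand} is not obtained by our argument.
\end{remark}

\end{document}
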